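# Class groups of terminal quartic threefolds: generators, planes and rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The divisor class group of every terminal quartic threefold is generated by surfaces of degree at most 10. If its rank is at least 12, the quartic contains a plane. If its rank is at least 9, the quartic is rational. All three constants are optimal.

## 1. Introduction

Throughout, $Y\subset\mathbb P^4$ is a complex quartic with terminal singularities, $H$ is the hyperplane class, and $r=\operatorname{rk}\operatorname{Cl}Y$. A Weil divisor has *type* $(d,\pi)$ if its restriction to a smooth hyperplane section has degree $d$ and self-intersection $2\pi-2$.

### Previous results

The main theorem of Kaloghiros [K2] states that a non-factorial $Y$ contains a plane, a quartic del Pezzo surface or a scroll from a finite table, or has a conic bundle structure. When $Y$ contains no plane, [K2] also describes generators of $\operatorname{Cl}Y$ through a minimal model program, and observes that the links in its table give generators of degree at most 10. The companion paper [K1] gives $r\le16$.

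The arXiv versions of these papers also assert that $r\le10$ [K1], and even $r\le6$ [K2], if $Y$ contains no plane, and that $r\ge6$ implies rationality [K2]. The arguments assume that anticanonical models keep Picard rank one along the program. Prokhorov [Pr, §3] showed that this is false in general and gave a corrected program. Beauville's irrational $S_6$-invariant quartics have $r=6$ (see [CKS]), so the rationality assertion fails.

Smooth weak Fano threefolds of Picard rank two with small anticanonical map have been classified numerically by Takeuchi, Jahnke–Peternell–Radloff and Cutrone–Marshburn (see [CM]). This concerns the case $r=2$. Non-factorial nodal quartics with at most 12 nodes were described by Cheltsov and Shramov (see [Sh]).

### New results

**Theorem A.** *For every $Y$, the group $\operatorname{Cl}Y$ is generated over $\mathbb Z$ by $H$ and by effective divisors of the following 23 types.*

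| $d$ | 1, 2, 3 | 4, 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| $\pi$ | 0 | 0, 1 | 0, 1, 2, 3 | 0, 1, 2 | 0, 2, 3, 4, 5 | 1 | 0, 4, 6 |

*In particular, it is generated by irreducible surfaces of degree at most 10. There is a non-factorial $Y$ on which every non-Cartier surface has degree at least 10.*

**Theorem B.** *If $Y$ contains no plane, then $r\le11$. If moreover $Y$ is nodal, it has at most 40 nodes. Both bounds are attained.*

**Theorem C.** *If $r\ge9$, or if $r\ge8$ and $Y$ contains no plane, then $Y$ is rational. There are irrational nodal quartics with $r=8$, and irrational nodal quartics with $r=7$ that contain no plane.*

Theorem A replaces the alternatives of [K2] by a set of generators, with no hypothesis on planes, rank or fibrations. I do not claim that each of the 23 types is needed. Theorems B and C give the exact constants in the assertions quoted above. In particular, the bound $r\le10$ is false.

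## 2. Preliminaries

Fix a smooth hyperplane section $S$ of $Y$. It is a K3 surface, and $\operatorname{Cl}Y\to H^2(S,\mathbb Z)$ is injective [RS]. By the Hodge index theorem,
$$q(D)=(\deg D)^2-4(D|_S)^2$$
is a positive definite form on the lattice $M=\operatorname{Cl}Y/\mathbb ZH$. Quartics $Y'$ close to $Y$ are terminal, and parallel transport embeds $\operatorname{Cl}Y'$ in $H^2(S,\mathbb Z)$ as well.

**Lemma 1.** *If $Y'$ is close enough to $Y$, every effective divisor of degree at most 10 on $Y'$ has the class of an effective divisor on $Y$.*

*Proof.* Otherwise take counterexamples $D_n\subset Y_n$ with $Y_n\to Y$. A subsequence converges in the Chow variety to an effective divisor $D$ on $Y$. General hyperplane sections of the $D_n$ converge to that of $D$, so the classes agree for large $n$. ∎

**Partial smoothings.** Suppose that $Y$ is nodal, with $\mu$ nodes. The class of a divisor in the analytic local class group at a node $p$ defines $\lambda_p:M\to\mathbb Z$, up to sign. On a small resolution with exceptional curves $C_p$, we take $\lambda_p(D)=D\cdot C_p$.

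The nodes of a nodal Fano threefold can be smoothed independently [Fr, §4], [Na]. Let $Y_I$ be a nearby quartic in which exactly the nodes in a set $I$ are smoothed. Topologically, $Y$ arises from $Y_I$ by collapsing disjoint 3-spheres. For nodal quartics $\operatorname{Cl}=H_4$, as one sees by blowing up the nodes. We get an exact sequence
$$0\to\operatorname{Cl}Y_I\to\operatorname{Cl}Y\xrightarrow{(\lambda_p)}\mathbb Z^I\to H_3(Y_I,\mathbb Z).\tag{1}$$
If $I$ contains all nodes, the last group is free of rank 60, and the spheres span an isotropic subgroup. Hence
$$M\hookrightarrow\mathbb Z^\mu\text{ has torsion-free cokernel, and }\mu\le r+29.\tag{2}$$

**Rationality.** We use two known facts.

- **(R1)** In a projective family of rationally connected threefolds, the rational fibres lie over a countable union of closed subsets, all of whose fibres are rational [dFF]. So a very general deformation of an irrational terminal Fano threefold is irrational.
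- **(R2)** A smooth projective geometrically rational surface over $\mathbb C(t)$ has a rational point. It is rational over $\mathbb C(t)$ if $K^2\ge5$ (Manin, Iskovskikh, Colliot-Thélène; see [Is], [Ko]).

## 3. Reduction to nodes

**Proposition 2.** *Arbitrarily close to $Y$ there is a quartic $Y'$ with at most nodes and with a projective small resolution, such that:*

1. *$\operatorname{Cl}Y\subset\operatorname{Cl}Y'$;*
2. *a node lying on infinitely many lines of $Y'$ lies on a plane of $Y'$;*
3. *if $Y$ is irrational, so is $Y'$.*

*Proof.* Let $X\to Y$ be a small $\mathbb Q$-factorialization, so that $\operatorname{Pic}X=\operatorname{Cl}Y$. By Minagawa [Mi], a $\mathbb Q$-factorial Gorenstein terminal weak Fano threefold is unobstructed and smoothable. By Kawamata–Viehweg vanishing, line bundles and anticanonical sections extend to small deformations of $X$. These deformations are therefore small modifications of quartics close to $Y$. Using (R1), we may assume that $X$ is smooth.

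Let $B$ be the smooth Kuranishi space of $X$, with fibres $X_b\to Y_b$. We take $Y'=Y_b$ for very general $b$. Properties 1 and 3 then hold.

Replace $B$ by a small open ball over which the singular points of the $Y_b$ form disjoint sections. Let $p(b)$ be one of them, and put
$$P=B\times(\mathbb P^4)^\vee,\qquad \Delta=\{(b,h):p(b)\in h\}.$$
Fix a very general point $(b,h)$ of $\Delta$. For the rest of the proof, write $X=X_b$, $L=\operatorname{Pic}X$, $p=p(b)$ and $S=Y_b\cap h$.

The surface $S$ is smooth except for a Du Val point at $p$, say of Milnor number $n$. The divisor $\Delta$ is a component of the locus of singular sections. By generality:

$(*)$ Near $(b,h)$, a section is singular only if it lies over $\Delta$, and then its Milnor number is $n$.

By inversion of adjunction, the preimage $\tilde S\subset X$ of $S$ is a crepant partial resolution with Du Val singularities. Let $\Sigma\to\tilde S$ be its minimal resolution. Let $e_1,\dots,e_n\subset\Sigma$ be the curves over $p$.

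*Step 1: the map $L_{\mathbb Q}\oplus\bigoplus\mathbb Qe_i\to H^2(\Sigma,\mathbb Q)$ is injective.*

Let $U$ be the smooth locus of $Y_b$. Projection from $p$ is a generically finite morphism $U\to\mathbb P^3$ with fibres of dimension at most one. The Lefschetz theorem of [GM, Part II, Theorem 1.1] applies to such a morphism. It shows that
$$L_{\mathbb Q}=H^2(U,\mathbb Q)\to H^2(S\setminus p,\mathbb Q)$$
is injective. The classes $e_i$ are independent and vanish on $S\setminus p$.

*Step 2: $P$ maps submersively onto the space of deformations of $\tilde S$ to which $L$ extends.*

This adapts an argument of Beauville [Be]. There are exact sequences
$$H^0(\mathcal O_{\tilde S}(H))\to\operatorname{Ext}^1(\Omega_{\tilde S},\mathcal O_{\tilde S})\xrightarrow{\alpha}H^1(T_X|_{\tilde S}),$$
$$H^1(T_X)\to H^1(T_X|_{\tilde S})\xrightarrow{\beta}H^2(T_X\otimes K_X).$$
The map $\beta\alpha$ is Serre dual to the restriction $L_{\mathbb C}=H^1(\Omega_X)\to H^1(\Omega_{\tilde S})$. Its kernel is thus the tangent space of the deformation space in question.

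If $\beta\alpha(\xi)=0$, then $\alpha(\xi)$ comes from $H^1(T_X)$. By openness of versality, some tangent vector of $P$ induces a class $\xi'$ with $\alpha(\xi')=\alpha(\xi)$. The difference $\xi-\xi'$ is induced by moving $h$, because $H^1(\mathcal O_X)=0$. So the differential is onto. Since $P$ is smooth, the step follows.

*Step 3: $n=1$.*

By local Torelli, $\Sigma$ has an arbitrarily small deformation $\Sigma'$ with $\operatorname{Pic}(\Sigma')_{\mathbb Q}=L_{\mathbb Q}\oplus\mathbb Qe_1$. It blows down to a deformation of $\tilde S$ [BW], to which $L$ descends. By Step 2, $\Sigma'$ is the minimal resolution of a section $S'$ near $S$, polarized by $H$.

One of $\pm e_1$ is effective on $\Sigma'$ and has degree zero, so $S'$ is singular. The curves contracted by $\Sigma'\to S'$ lie near $\bigcup e_i$, so their classes lie in the span of the $e_i$. By Step 1 they lie in $\mathbb Qe_1$. Thus $S'$ has Milnor number one, and $(*)$ gives $n=1$.

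Consequently $\tilde S=\Sigma$, and the fibre of $X$ over $p$ is the curve $C=e_1$.

*Step 4: $p$ is a node.*

By Steps 1 and 2, the subscheme of $P$ on which $[C]$ remains a Hodge class is a smooth divisor. The sections over it are singular, so it equals $\Delta$ near $(b,h)$. Consider the normal bundle sequence of $C\subset\tilde S\subset X$:
$$0\to\mathcal O_C(-2)\to N_{C/X}\to\mathcal O_C\to0.$$
If it split, $C$ would follow every first-order motion of $h$, including those transverse to $\Delta$. So it does not split. Hence $N_{C/X}=\mathcal O(-1)^2$, and $p$ is a node.

*Step 5: property 2.*

Since $(b,h)$ is very general in $\Delta$, Steps 2 and 4 give $\operatorname{Pic}(\tilde S)_{\mathbb Q}=L_{\mathbb Q}\oplus\mathbb QC$. Suppose that $Y_b$ contains a cone with vertex $p$ over an irreducible curve of degree at least two. Then $h$ contains two distinct general lines of this cone.

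Their strict transforms are numerically equivalent on $X$, and each meets $C$ once on $\tilde S$. They therefore have the same class on $\tilde S$. This is impossible for distinct $(-2)$-curves. ∎

## 4. Intersection formulas

The next lemma is a variant of the double point formula. Its local terms are in the spirit of Hochster's theta invariant.

**Lemma 3.** *Let $V$ be a hypersurface in a smooth projective fourfold $W$, with isolated singularities of the form $xy=g(z,w)$. Let $f:X\to V$ be a projective small resolution. For $D\in\operatorname{Pic}(X)_{\mathbb Q}$,*
$$(f_*D)^2_W-D^2\cdot f^*\mathcal O_W(V)\ \ge\ \sum_C(D\cdot C)^2,$$
*where $C$ runs over the irreducible exceptional curves. Equality holds if $V$ is nodal.*

*Proof.* We have $X\times_WX=\Delta_X\cup\bigcup C_a\times C_b$, where $C_a,C_b$ run over ordered pairs of exceptional curves in a common fibre. Away from these curves $f$ is an embedding. The excess intersection formula therefore gives
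$$(f\times f)^*[\Delta_W]=(\Delta_X)_*c_1(f^*\mathcal O_W(V))+\sum m_{ab}[C_a\times C_b].$$
Here $m_{ab}$ is the multiplicity of $X\times_WX$ along $C_a\times C_b$, a component of the expected dimension. Pairing with $D\times D$ shows that the left side of the lemma equals $\sum m_{ab}(D\cdot C_a)(D\cdot C_b)$.

We use the description of small resolutions of $xy=g$ in [Ka]. One has $g=g_1\cdots g_k$ with smooth branches $g_i$, and the fibre is a chain $C_1,\dots,C_{k-1}$. For a suitable order of the branches, $X$ has coordinates $(z,w,s)$ near a general point of $C_a$, with
$$x=s\,g_1\cdots g_a,\qquad y=s^{-1}g_{a+1}\cdots g_k.$$
For $a\le b$, the equations of $X\times_WX$ at a general point of $C_a\times C_b$ are thus, up to units,
$$z=z',\qquad w=w',\qquad g_1\cdots g_a=g_{b+1}\cdots g_k=0.$$
So $m_{ab}=\sum_{i\le a,\,j>b}n_{ij}$, where $n_{ij}\ge1$ is the intersection number of $g_i$ and $g_j$. The singular point contributes
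$$\sum_{i<j}n_{ij}\bigl(D\cdot(C_i+\dots+C_{j-1})\bigr)^2.$$
The terms with $j=i+1$ give the inequality. At a node, $k=2$ and $n_{12}=1$. ∎

**Corollary 4.** *If $f:X\to Y$ is a projective small resolution of a quartic with $\mu$ nodes and no other singularities, then*
$$\sum_p\lambda_p(D)^2=q(D),\qquad \sum_p\lambda_p(D)=6\deg D-c_2(X)\cdot D,\qquad \mu=29+r-h^{1,2}(X).$$

*Proof.* The first formula is Lemma 3 with $W=\mathbb P^4$.

The map $T_X\to f^*T_{\mathbb P^4}$ degenerates along the reduced curve $\bigcup C_p$. Porteous' formula gives $\sum C_p=6H^2-c_2(X)$, which is the second formula.

A smooth quartic has Euler number $-56$, so $X$ has Euler number $-56+2\mu$. This gives the third. ∎

## 5. Proof of Theorem B

The key point is that a single node carries at most a quarter of the form $q$.

**Proposition 5.** *Let $Y$ be nodal with a projective small resolution $X$. If a node $p$ lies on only finitely many lines of $Y$, then $4\lambda_p(D)^2\le q(D)$ for all $D$.*

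*Proof.* Put $p=(1:0:0:0:0)$, and write $Y=\{x^2f_2+xf_3+f_4=0\}$, where $x$ is the first coordinate. Let $\tilde X$ be the blow-up of $X$ along $C_p$, with exceptional divisor $N$. Projection from $p$ is given by $\tilde H=H-N$. It makes $\tilde X$ a small resolution of
$$V=\{y^2=f_3^2-4f_2f_4\}\subset\operatorname{Tot}\mathcal O_{\mathbb P^3}(3)\subset W=\mathbb P(\mathcal O\oplus\mathcal O(3)).$$
The exceptional curves are the $C_{p'}$ with $p'\ne p$ and the strict transforms of the lines through $p$.

We check that Lemma 3 applies. Away from the finitely many points $v\in\mathbb P^3$ where $f_2=f_3=f_4=0$, the variety $V$ is isomorphic to $\operatorname{Bl}_pY$, hence nodal. At such a point $v$, let $l_i$ be the linear part of $f_i$. Then $l_2\ne0$.

Suppose that $l_3^2=4l_2l_4$. Then for some $c$, the equation of $Y$ is $(x-c)^2l_2$ plus terms of order at least two in the coordinates at $v$. The point $x=c$ on the line is then singular and is not a node, a contradiction. So the quadratic part of the equation of $V$ has rank at least two, as required.

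Subtracting a rational multiple of $H$, assume $\deg D=0$. Put $\lambda=\lambda_p(D)$ and $\tilde D=D+\frac\lambda2N$. From $N^3=2$, $D\cdot N^2=-\lambda$ and $H\cdot N=0$, we get
$$\tilde D\cdot\tilde H^2=0,\qquad \tilde D^2\cdot\tilde H=-\frac{q(D)}4+\frac{\lambda^2}2.$$
The first equality says that $\tilde D$ pushes forward to zero in $H_4(\operatorname{Tot}\mathcal O(3),\mathbb Q)=\mathbb Q$. The bundle $\mathcal O_W(V)$ pulls back to $6\tilde H$. Lemma 3 and Corollary 4 now give
$$\frac32q(D)-3\lambda^2\ \ge\ \sum_{p'\ne p}\lambda_{p'}(D)^2=q(D)-\lambda^2.$$
This is the claim. ∎

**The bounds.** Containing a plane is a closed condition. By Proposition 2, in order to bound $r$ we may assume that Proposition 5 applies at every node. Each functional $\lambda_p$ then has squared norm at most $1/4$ with respect to $q$. Summing the first formula of Corollary 4 over an orthonormal basis of $M_{\mathbb R}$ gives
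$$r-1=\sum_p\|\lambda_p\|^2\le\frac\mu4\le\frac{r+29}4.$$
Hence $r\le11$. For any nodal quartic without planes, (2) then gives $\mu\le40$.

**Sharpness.** Consider the quartic
$$Y:\qquad\sum_{i=1}^6x_i=0,\qquad 6\sum_{i=1}^6x_i^4=\Bigl(\sum_{i=1}^6x_i^2\Bigr)^2.$$
Its singular locus consists of 40 nodes (van der Geer; see [CKS, §3]). Thirty form the $S_6$-orbit of $(1:1:\omega:\omega:\omega^2:\omega^2)$, where $\omega=e^{2\pi i/3}$. They lie on the smooth quadric $\sum x_i^2=0$. The other ten form the orbit of $(1:1:1:-1:-1:-1)$. By the equality case of Cauchy–Schwarz, these ten are the only real points of $Y$.

Suppose that $Y$ contains a plane $\Pi=\{u=v=0\}$, and write its equation as $ua+vb=0$. Since $Y$ is nodal, the cubics $a|_\Pi$ and $b|_\Pi$ meet transversally in nine nodes of $Y$. By Bézout, at most six of them lie on the conic $\Pi\cap\{\sum x_i^2=0\}$. So $\Pi$ contains two real nodes, and hence a real line. This is a contradiction.

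Thus $Y$ contains no plane, and $r\ge11$ by (2). ∎

## 6. Proof of Theorem A

Call a type *listed* if it appears in Theorem A. The idea of deforming to rank two is due to Kaloghiros [K2].

### 6.1. Rank two

**Proposition 6.** *Let $Y$ be nodal, with $r=2$ and all $\lambda_p\ne0$. Then $M$ is generated by an effective divisor of listed type.*

*Proof.* There are two projective small resolutions $X$ and $X^+$, related by flopping all the $C_p$. Let $\varphi:X\to Z$ be the $K$-negative extremal contraction. Let $A$ be the pullback of the ample generator of $\operatorname{Pic}Z$.

If $\varphi$ contracts a divisor to a point, or blows up a curve on a Fano threefold of index one, let $D$ be its exceptional divisor. Otherwise let $D=A$. Then $D$ is effective, and the integers $\lambda_p=\lambda_p(D)$ are positive. With $s_j=\sum\lambda_p^j$, we therefore have
$$\mu\le s_1,\qquad s_2-3s_1+2\mu=\sum(\lambda_p-1)(\lambda_p-2)\ge0,\qquad s_1^2\le\mu s_2.\tag{3}$$
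Corollary 4 computes $s_1$, $s_2$ and $\mu=31-h^{1,2}(X)$. We go through Mori's list of contractions.

*Divisor to a point.* The type of $D$ is $(1,0)$, $(2,0)$ or $(4,0)$, with $c_2\cdot D=-3,0,0$ respectively. In each case $s_1=s_2$.

*Del Pezzo fibration of degree $k$.* The type is $(k,1)$, and $k\ge3$ because there are no elliptic curves of smaller degree. Since $c_2\cdot D=12-k$, we have $s_1=7k-12$ and $s_2=k^2$. The second inequality of (3), with $\mu\le31$, excludes $k=8,9$.

*Conic bundle over $\mathbb P^2$ with discriminant of degree $\delta$.* The type is $(12-\delta,2)$, and $c_2\cdot D=6+\delta$. Thus
$$\mu=31-\tfrac12\delta(\delta-3),\qquad s_1=66-7\delta,\qquad s_2=(12-\delta)^2-8.$$
The condition $0<\mu\le s_1$ gives $\delta\le7$, and $\mu\le31$ excludes $\delta=1,2$. The third inequality of (3) excludes $\delta=0$.

*Blow-up of a smooth curve.* Here $Z$ is a smooth Fano threefold of Picard rank one. Let $i$ be its index, $a=A^3$ and $h=h^{1,2}(Z)$. Let the curve have genus $g$ and $A$-degree $m$. The condition $H^3=4$ and the blow-up formulas give
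$$g=im+3-\tfrac12i^3a,\qquad \deg A=i^2a-m,\qquad A^2H=ia,\qquad c_2\cdot A=\tfrac{24}i+m.$$
Since $D\equiv A$ modulo $H$, it follows that
$$\mu=31-h-g,\qquad s_1=6i^2a-\tfrac{24}i-7m,\qquad s_2=(i^2a-m)^2-4ia.$$
If $i=1$, then $D$ has type $(a-m-4,g)$, so $a\ge6$. By the classification of $Z$ [IP], the conditions $g\ge0$ and $\mu\le s_1$ leave the following cases.

| $(i,a)$ | $h$ | $m$ | type of $D$ |
|---|---|---|---|
| (1,6) | 20 | none | |
| (1,8) | 14 | 1 | (3,0) |
| (1,10) | 10 | 2 | (4,0) |
| (1,12) | 7 | 3 | (5,0) |
| (1,14) | 5 | 4, 5 | (6,0), (5,1) |
| (1,16) | 3 | 5, 6 | (7,0), (6,1) |
| (1,18) | 2 | 6, 7, 8† | (8,0), (7,1) |
| (1,22) | 0 | 8, 9, 10, 11† | (10,0), (9,1), (8,2) |
| (2,1), (2,2) | 21, 10 | none | |
| (2,3) | 5 | 5 | (7,4) |
| (2,4) | 2 | 7, 8 | (9,5), (8,5) |
| (2,5) | 0 | 9, 10, 11, 12 | (11,6), (10,6), (9,6), (8,6) |
| (3,2) | 0 | 8, 9, 10, 11 | (10,4), (9,4), (8,4), (7,4) |
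| (4,1) | 0 | 8, 9, 10 | (8,3), (7,3), (6,3) |

The entries marked † have $(\mu,s_1,s_2)=(27,28,28)$ and $(28,31,33)$. Both violate the second inequality of (3).

In every remaining case, $s_1<2\mu$ or $s_2<2s_1$. So some $\lambda_p$ equals one, and $D$ generates $M$. The unlisted types that remain are:

| type | (3,1) | (5,2) | (8,6) | (7,4) | (7,3) | (9,6) | (9,5) | (9,4) | (9,2) | (11,6) |
|---|---|---|---|---|---|---|---|---|---|---|
| $q$ | 9 | 17 | 24 | 25 | 33 | 41 | 49 | 57 | 73 | 81 |

Let $D^+$ be the corresponding divisor on $X^+$. It is the opposite generator of $M$, so $q(D^+)=q(D)$ and $D+D^+\in\mathbb ZH$.

Suppose that both are unlisted. The ten values of $q$ are distinct, so $D$ and $D^+$ have the same type. The sum of their degrees is divisible by four, so this type is $(8,6)$. Then $D^+=4H-D$, there are 24 nodes, and all $\lambda_p=1$. On $X$ we compute
$$(4H-D)^3=256-384+120-5=-13.$$
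After the flop, $(D^+)^3=-13+24=11$. But this type requires $(D^+)^3=5$, a contradiction. ∎

The last case is the numerical link No. 69 of [CM], which is recorded there as existing. The computation shows that it does not occur on a nodal quartic.

### 6.2. Arbitrary rank

First let $Y$ be nodal. We induct on the number of nodes, the case $r=1$ being trivial. Smooth a single node $p$. By (1), the induction hypothesis and Lemma 1, the subgroup $\ker\lambda_p\subset M$ is generated by effective divisors on $Y$ of listed type.

If some $\lambda_p$ is zero, we are done. If none is zero and $r=2$, Proposition 6 applies. It remains to prove that
$$M=\sum_p\ker\lambda_p\qquad\text{when }r\ge3\text{ and all }\lambda_p\ne0.$$

If this fails, there are a prime $\ell$ and a nonzero homomorphism $\chi:M\to\mathbb F_\ell$ vanishing on every $\ker\lambda_p$. Each $\lambda_p$ is an integer multiple of a surjection $M\to\mathbb Z$, through which $\chi$ factors. So every $\lambda_p\bmod\ell$ is a multiple of $\chi$. The map $M/\ell M\to\mathbb F_\ell^\mu$ then has rank at most one. But it is injective by (2), and $M$ has rank at least two. This is a contradiction.

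For arbitrary $Y$, choose $Y'$ as in Proposition 2, close enough for Lemma 1. The generators just found on $Y'$ are classes of effective divisors on $Y$. They generate $\operatorname{Cl}Y$, because $\operatorname{Cl}Y\subset\operatorname{Cl}Y'$.

### 6.3. Degree 10 is necessary

We use link No. 71 of [CM], and check that it is realized on a quartic.

By [Kn, Theorem 1.1], there is a smooth sextic K3 surface $S\subset\mathbb P^4$ with $\operatorname{Pic}S=\mathbb ZA\oplus\mathbb Z\Gamma$. Here $A$ is the hyperplane class and $\Gamma$ is a smooth rational curve of degree 8. A class $R=xA+y\Gamma$ satisfies
$$(A\cdot R)^2-6R^2=76y^2.$$
So $S$ contains no plane cubic, and the quadric $Q\supset S$ is therefore smooth. The same equation shows that every $(-2)$-curve other than $\Gamma$ has $A$-degree greater than 10.

The class $H=3A-\Gamma$ has $H^2=4$, $H\cdot A=10$ and $H\cdot\Gamma=26$. It is therefore effective and nef. Every value of $(H\cdot R)^2-4R^2$ is divisible by 76, so the values 1, 4 and 8 do not occur. By Saint-Donat's criterion, $H$ is very ample.

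Let $X=\operatorname{Bl}_\Gamma Q$. The strict transform of $S$ is anticanonical, and $|-K_X|$ restricts onto $|H|$. So the anticanonical model of $X$ is a quartic $Y$. No divisor is contracted, because $\operatorname{Pic}X\to\operatorname{Pic}S$ is an isomorphism. Thus $Y$ is terminal, with $\operatorname{Cl}Y=\mathbb ZH\oplus\mathbb ZA$.

An irreducible non-Cartier surface $D\subset Y$ has even degree, $q(D)\ge76$ and $(D|_S)^2\ge-2$. Hence $(\deg D)^2\ge68$, and so $\deg D\ge10$. ∎

## 7. Rationality

Let $Y$ be irrational. We prove that $r\le7$ if $Y$ contains no plane, and that $r\le8$ if $Y$ is nodal and contains a plane. By Proposition 2, this proves the rationality statements of Theorem C.

### 7.1. Quartics without planes

By [Pr, §3], there are a small $\mathbb Q$-factorialization $X_0\to Y$, divisorial Mori contractions $X_0\to\dots\to X_n$ and a Mori fibration $X_n\to Z$, with the following properties.

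- Each $X_j$ is a factorial weak Fano threefold, small over a Gorenstein terminal Fano threefold $Y_j$ with $-K_{Y_j}$ very ample.
- Every surface on $X_j$ has anticanonical degree at least two.
- The even numbers $v_j=(-K_{X_j})^3$ increase strictly.
- $X_n$ has no divisorial Mori contraction, and $Z$ is a point, $\mathbb P^1$, $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$.

Suppose $r\ge8$. In this subsection write $H=-K_{X_n}$, and put $\rho=\rho(X_n)=r-n\le3$. Then $v_n\ge20-2\rho$.

**The case $\rho=3$.** Here $X_n$ is a conic bundle over $\mathbb P^1\times\mathbb P^1$. Let $F_1,F_2$ be the pullbacks of the rulings, and put $G=F_1+F_2$. By (R2), $H^2F_i\le4$.

The components of the fibres form a family of conics of dimension at most two and a family of lines of dimension at most one. A general $S\in|H|$ contains none of them, so $G|_S$ is ample.

On $S$ we have $G^2=4$, $G\cdot H\le8$ and $H^2=v_n\ge14$. The Hodge index theorem forces $G\cdot H=8$ and $v_n\in\{14,16\}$. The class $R=2G-H$ is then orthogonal to $G$ and has square $v_n-16$. It is nonzero on $X_n$, hence on $S$ [RS]. So $R^2=-2$, and one of $\pm R$ is effective on $S$. This contradicts the ampleness of $G|_S$.

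**The case $\rho\le2$.** Now $v_n\ge16$. The threefold $Y_n$ has a smoothing with the same Picard group [Na], [JR]. Its very general fibre is irrational by (R1). By [IP, §12], an irrational smooth Fano threefold of degree at least 16 is one of the following: a quartic double solid (degree 16), the blow-up of a cubic threefold in a line (degree 18), or a cubic threefold (degree 24).

Suppose $\rho=2$. In degrees 16 and 24, $H$ is divisible by two. Then $X_n\to Z$ is a del Pezzo fibration of degree 8 or a conic bundle with a rational section, so $X_n$ is rational. In degree 18, $X_n=Y_n$ is Fano and both its extremal rays are of fibre type. So all effective divisors are nef. But the exceptional divisor on the smoothing specializes to an effective $E$ with $E^2H=-2$, a contradiction.

Hence $\rho=1$ and $v_n=24$. So $X_n$ is a del Pezzo threefold of degree three, that is, a cubic hypersurface. It is smooth because it is irrational. Also $n\ge7$.

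**Excluding the cubic.** Call $v_{j+1}-v_j$ the *cost* of the step $X_j\to X_{j+1}$. The costs add up to 20. Let $E$ be the exceptional divisor of a step. By [Cu]:

- if the centre is a smooth point, the cost is 8 and $\deg E=4$;
- if the centre is a singular point, the cost is 2 and $\deg E=2$;
- if the centre is a curve $\Gamma$, the cost is $\deg E+(-K\cdot\Gamma)$.

So a step of cost 2 has $\deg E=2$, and its centre is a singular point or a $K$-trivial curve. On anticanonical models it is a projection from a point. It therefore strictly lowers the degree of every surface that meets its centre.

*Claim.* Suppose that $X_{m+1}$ is a smooth Fano threefold, and let $E$ be the exceptional divisor of $X_m\to X_{m+1}$. If all steps in $X_{m-k}\to\dots\to X_m$ cost 2, then $k\le\deg E-2$.

Indeed, view these steps as successive blow-ups of $X_m$. Each centre avoids the exceptional divisors of degree two created before it, because no surface has degree below two. So the centres are disjoint singular points or $K$-trivial curves of $X_m$. All of them meet $E$, since $X_{m+1}$ is smooth and Fano. Each lowers the degree of the strict transform of $E$, which proves the claim.

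Since $n\ge7$, the step $X_{n-1}\to X_n$ costs at most 8. On a cubic, a line costs 6 and a conic costs 10. A curve of degree $m\ge3$ costs $\deg E+2m\ge8$.

If this step costs 8, then $\deg E\le4$ and the other six steps cost 2. This contradicts the claim. If it costs 6, then $X_{n-1}$ is a smooth Fano threefold, so $X_{n-2}\to X_{n-1}$ costs at least 4. That step must then cost exactly 4, and the other five steps cost 2. This again contradicts the claim. Hence $r\le7$.

### 7.2. Nodal quartics with a plane

**Case 1: no two planes of $Y$ meet in exactly one point.** As in [K1], blow up a plane $\Pi\subset Y$. This gives a small modification fibred in cubic surfaces over $\mathbb P^1$. The fibres cut out on $\Pi$ a pencil of cubics without fixed component.

A reducible fibre contains a plane that meets $\Pi$ in a line. Two reducible fibres would give two planes meeting in exactly one point. So at most one fibre is reducible, and $r\le\rho_\eta+3$, where $\rho_\eta$ is the Picard rank of the generic fibre.

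If $\rho_\eta\ge4$, a minimal model of the generic fibre has $K^2\ge5$, contrary to (R2). Thus $r\le6$.

**Case 2: $Y$ contains $\{x_0=x_1=0\}$ and $\{x_2=x_3=0\}$.** The common point $o$ of these planes is a node. Substitute
$$(x_0,\dots,x_4)=(us_0,us_1,vt_0,vt_1,z)$$
in the equation of $Y$, and divide by $uv$. The result is
$$\Phi=a_{11}z^2+a_{21}zu+a_{12}zv+a_{31}u^2+a_{22}uv+a_{13}v^2,$$
where $a_{ij}$ has bidegree $(i,j)$ on $T=\mathbb P^1\times\mathbb P^1$.

The equation $\Phi=0$ defines a small modification of $Y$ whose generic fibre over $T$ is a smooth conic. The discriminant has bidegree $(5,5)$. The curve $a_{11}=0$ is smooth, because $o$ is a node.

Call an irreducible curve in $T$ *split* if the conic over its generic point consists of two distinct lines defined over its function field. Let $\sigma$ be the number of split curves. Let $\varepsilon$ be the number of points of $T$ at which $\Phi$ vanishes identically. Counting vertical divisors gives
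$$r\le3+\sigma+\varepsilon.$$

Write $Y=\{z^2f_2+zf_3+f_4=0\}$. The $\varepsilon$ points give lines of one ruling of the quadric surface $f_2=0$, and $f_3,f_4$ vanish on these lines. Five such lines would make $f_2$ divide both $f_3$ and $f_4$. So $\varepsilon\le4$.

A relatively minimal conic bundle over $\mathbb P^1_{\mathbb C(t)}$ has $K^2=8-k$, where $k$ is the number of geometric points at which its Brauer class ramifies. By (R2), our conic must therefore ramify in at least four points on the generic member of each ruling of $T$. It is unramified along split curves. So the sum of the split curves has bidegree at most $(1,1)$, and $\sigma\le2$.

Suppose $r\ge9$. Then $\varepsilon=4$, and the split curves are one line from each ruling. The four points lie on $a_{11}=0$, so no two of them lie on a common ruling line. Hence two of them, $P$ and $P'$, lie off the split lines.

Restrict $\Phi$ to the generic member of the pencil of $(1,1)$-curves through $P$ and $P'$, and divide by the equation of $P+P'$. The new discriminant has degree $10-6=4$. Two of its zeros lie on the split lines. So there are at most two ramification points, and $Y$ is rational by (R2). This contradiction gives $r\le8$. ∎

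## 8. Irrational examples

We use the theorem of Cheltsov, Przyjalkowski and Shramov that a nodal quartic double solid with at most six nodes is irrational [CPS, Theorem 1.2].

### 8.1. Rank 7, without planes

Let $q_0,\dots,q_3$ span the quadrics through six general points of $\mathbb P^3$. Their Jacobian determinant $J$ is the Weddle quartic, which is singular at the six points. Classically, $J^2=K(q_0,\dots,q_3)$ for a Kummer quartic $K$. Moreover, the blow-up of the six points is a small resolution of the 16-nodal double solid $T=\{y^2=K(x)\}$. In particular, $\operatorname{Cl}T$ has rank 7.

For a general quadratic form $Q(x_0,\dots,x_3)$, let
$$Y:\qquad(z^2+Q(x))^2=K(x).$$
This is the double cover of $T$ branched along $y=Q$, a general member of the very ample system $|\mathcal O_T(2)|$. So $Y$ has exactly 32 singular points, all nodes, and $r\ge7$.

The quartic $Y$ is birational to the double solid $z^2=J-Q(q_0,\dots,q_3)$. The $q_i$ generate the ideal sheaf of the six points. By Bertini, the singularities of this double solid are exactly six nodes. So $Y$ is irrational.

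A plane in $Y$ would be the graph $z=\ell(x)$ over a plane of $\mathbb P^3$ on which $K$ is a square. These planes are the 16 tropes of $K$. On such a trope, one of the forms $Q\pm\sqrt K$ would have rank at most one, which fails for general $Q$. So $Y$ contains no plane, and $r=7$ by §7.

### 8.2. Rank 8

Put
$$Q=x_0x_3-x_1x_2,\qquad F=x_0x_2(x_0+x_2)-x_1x_3(x_1+x_3).$$
Let $\ell$ be a general linear form in $x_1,x_3$, and let $R$ be a general quadratic form in $x_0,\dots,x_3$. Define
$$Y:\qquad z^2Q=f,\qquad\text{where } f=\ell F+QR.$$

*Singularities.* On the quadric surface $Q=0$, the form $f$ cuts out a grid of four distinct lines from each ruling. The surface $f=0$ is smooth: off the grid by Bertini, at the smooth points of the grid because $f|_{Q=0}$ has nonzero differential, and at its 16 vertices by the generality of $R$.

It follows that $Y$ is singular only at $(0:0:0:0:1)$ and at the two points over each vertex. The first point is a node. At each of the others, the local equation has the form $Q\cdot(z^2-f_1)=uv$ with $z\ne0$, so it is also a node.

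*Rank.* The cones over the eight lines of the grid are planes in $Y$. Their hyperplane sections are $(-2)$-curves with dual graph $K_{4,4}$. The intersection matrix has eigenvalues $2$, $-6$ and $-2$, so it is nondegenerate. Hence $r\ge8$.

*Irrationality.* Use the birational coordinates
$$a=\frac{x_0}{x_1},\qquad b=\frac{x_2}{x_3},\qquad c=\frac{x_0+x_2}{x_1+x_3}$$
on $\mathbb P^3$, and put $N=x_1x_3(x_1+x_3)$. Then $N(abc-1)=F$, and
$$N\cdot\bigl(a-b,\ a-c,\ c(a-b),\ b(a-c)\bigr)=Q\cdot(x_1+x_3,\ x_3,\ x_0+x_2,\ x_2).$$
Hence $Qf=N^2g(a,b,c)$, where $g$, homogenized with a variable $e$, is
$$g=(abc-e^3)\,\ell'(a-b,a-c)+R'\bigl(e(a-b),\,e(a-c),\,c(a-b),\,b(a-c)\bigr).$$
Here $\ell'$ is a general linear form and $R'$ is a general quadratic form. So $Y$ is birational to the quartic double solid $w^2=g$.

The four quadrics inside $R'$ cut out the line $\Lambda=\{a=b=c\}$ and the three coordinate points of the plane $e=0$. By Bertini, $g=0$ is smooth elsewhere. At each of the three points the quadrics generate the maximal ideal, so $g=0$ has a node there.

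Along $\Lambda$ we have $dg=(a^3-e^3)\,d\ell'$, which vanishes at exactly three points. At each of them, take local coordinates $\xi=abc-1$, $\eta=\ell'$ and $\zeta$, with $\Lambda=\{\eta=\zeta=0\}$. The quadratic part of $g$ is $\xi\eta$ plus a general form in $\eta,\zeta$, so it is nondegenerate.

The double solid thus has exactly six nodes and no other singularities. So $Y$ is irrational, and $r=8$ by §7. This completes the proof of Theorem C. ∎
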